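\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OOO}{\mathcal O}
\newcommand{\EEE}{\mathcal E}
\newcommand{\FFF}{\mathcal F}
\newcommand{\DDD}{\mathcal D}
\newcommand{\XXX}{\mathcal X}
\newcommand{\CCC}{\mathcal C}
\newcommand{\cpt}{\mathbf K}
\newcommand{\One}{\mathbf 1}
\newcommand{\sig}{{\underline r}}
\newcommand{\Fields}{\mathbb F_{\sig}}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\ccc}{\mathfrak c}
\newcommand{\nnn}{\mathfrak n}
\newcommand{\uuu}{\mathfrak u}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\disc}{\mathrm{disc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
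\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The remainder for $\SL_n(\OOO_F)$]{The remainder in the limit multiplicity formula for $\SL_n(\OOO_F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the remainder in the limit multiplicity formula for the lattices $\SL_n(\OOO_F)$, where $F$ has fixed signature and growing discriminant $D_F$. For $n\ge3$ the remainder satisfies an asymptotic formula, and the optimal exponent of the covolume is $-2/(n+1)$. For $n=2$ its size is $|\Cl_F[2]|\,D_F^{-1+o(1)}$.
\end{abstract}
\maketitle

\tableofcontents

Let $H$ be a semisimple Lie group with a fixed Haar measure, and let $\Gamma\subseteq H$ be a lattice. Write $m_\Gamma(\pi)$ for the multiplicity of $\pi\in\widehat H$ in the discrete part of $L^2(\Gamma\bs H)$. For $h\in C_c^\infty(H)$ put
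\[
\mu_\Gamma(\hat h)=\frac1{\vol(\Gamma\bs H)}\sum_{\pi\in\widehat H}m_\Gamma(\pi)\tr\pi(h).
\]
If $Z_\Gamma$ is the intersection of $\Gamma$ with the center of $H$, the Plancherel measure of $H/Z_\Gamma$ assigns to $\hat h$ the value $\sum_{z\in Z_\Gamma}h(z)$. The limit multiplicity problem asks whether the difference of these two numbers tends to $0$ along a given family of lattices, and how quickly.

For towers of uniform lattices the problem goes back to \cite{DGW78,De86}, and much more general uniform families are treated in \cite{ABB17}. For the congruence subgroups of $\SL_n(\OOO_F)$ with $F$ fixed it was solved in \cite{FLM15,FL18}. Families in which the field varies were studied in \cite{Ra17,Fr21}. Benjamini--Schramm convergence is now known for all sequences of congruence lattices \cite{FHR26}. For fields of bounded degree, however, that work gives no rate, and it does not treat the continuous spectrum.

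The closest earlier result is due to Matz \cite{Ma19}. Fix a signature $\sig=(r_1,r_2)$ of degree $d=r_1+2r_2\ge2$, and let $\Fields$ be the set of number fields of this signature. For $F\in\Fields$ identify $F_\infty=F\otimes\R$ with $\R^\sig=\R^{r_1}\times\C^{r_2}$. Then $\Gamma_F=\SL_n(\OOO_F)$ is a lattice in $H=\SL_n(\R^\sig)$ of covolume $\asymp D_F^{(n^2-1)/2}$, where $D_F$ is the absolute discriminant. We study the remainder
\[
\EEE_F(h)=\mu_{\Gamma_F}(\hat h)-\sum_{z\in Z_{\Gamma_F}}h(z).
\]
Let $\cpt_\infty$ be the standard maximal compact subgroup of $H$. The effective form of the main theorem of \cite{Ma19} says that for $n=2$ and bi-$\cpt_\infty$-finite $h$,
\begin{equation}\label{eq:matz}
\EEE_F(h)\ll_{h,\eps}\vol(\Gamma_F\bs H)^{-1/3+\eps}.
\end{equation}
We know of no published improvement of \eqref{eq:matz}. In this paper we find the true size of $\EEE_F$ for every $n\ge2$ and every signature.

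Let $P=M_PN_P\subseteq\SL(n)$ be the standard parabolic subgroup of type $(n-1,1)$. We identify $\GL(n-1)$ with $M_P$ by $m\mapsto\operatorname{diag}(m,\det m^{-1})$. The constant term of $h$ along $P$ is
\[
h_P(m)=c_P\,\delta_P(m)^{1/2}\int_{\cpt_\infty}\int_{N_P(\R^\sig)}h(k^{-1}muk)\,du\,dk,\qquad m\in\GL_{n-1}(\R^\sig).
\]
The measures and the constant $c_P>0$ are fixed in \S\ref{sec:measures} and do not depend on $F$. Put
\[
A_F(h)=\sum_{a\in\OOO_F^\times}h_P(a\cdot1_{n-1}),\qquad \rho_F=\operatorname*{res}_{s=1}\zeta_F(s).
\]
The number of non-zero terms in $A_F(h)$ is bounded independently of $F$, and $\rho_F=D_F^{o(1)}$.

\begin{theorem}\label{thm:n}
Let $n\ge3$ and $h\in C_c^\infty(H)$. For all $F\in\Fields$,
\[
\EEE_F(h)=-\frac{\rho_F}{\zeta_F(n)\,D_F^{\,n-1}}\Big((n-1)A_F(h)\log D_F+O_h(1)\Big).
\]
In particular, if $h\ge0$ and $h(1)>0$, then $-\EEE_F(h)\asymp_h\rho_FD_F^{1-n}\log D_F$ for all but finitely many $F\in\Fields$.
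\end{theorem}

For $n=2$ the class group $\Cl_F$ enters. Let $\XXX_F$ be the group of Hecke characters $\chi$ of $F$ with $\chi^2=1$ which are unramified at all finite places. It satisfies $|\Cl_F[2]|\le|\XXX_F|\le2^{r_1}|\Cl_F[2]|$. With $u(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ put
\[
\phi_h(y)=\frac{c_P}2\sum_{\pm}\int_{\cpt_\infty}h(\pm k^{-1}u(y)k)\,dk,\qquad
U_\chi(h)=\int_{\R^\sig}\phi_h(y)\chi_\infty(y)\,dy .
\]

\begin{theorem}\label{thm:2}
Let $n=2$.
\begin{enumerate}[label=(\roman*)]
\item For $h\in C_c^\infty(H)$ and all $F\in\Fields$,
\[
\EEE_F(h)=\frac1{\zeta_F(2)D_F}\Big(\sum_{1\ne\chi\in\XXX_F}L(1,\chi)U_\chi(h)+O_h\big((\log D_F)^{d+1}\big)\Big).
\]
In particular $\EEE_F(h)\ll_h|\Cl_F[2]|\,D_F^{-1}(\log D_F)^{d+1}$.
\item There is a finite set $S\subseteq C_c^\infty(H)$ of bi-$\cpt_\infty$-invariant functions such that for every $\eps>0$ and all but finitely many $F\in\Fields$,
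\[
\max_{h\in S}|\EEE_F(h)|\ge|\Cl_F[2]|\,D_F^{-1-\eps}.
\]
\end{enumerate}
\end{theorem}

Call $\delta$ \emph{admissible} if $\EEE_F(h)\ll_{h,\eps}\vol(\Gamma_F\bs H)^{-\delta+\eps}$ on $\Fields$ for all $h$ and all $\eps>0$. By the two theorems it makes no difference whether $h$ is required to be bi-$\cpt_\infty$-finite.

\begin{cor}\label{cor:exponent}
For $n\ge3$ the largest admissible exponent is $2/(n+1)$. For $n=2$ an exponent $\delta$ is admissible if and only if $|\Cl_F[2]|\ll_\eps D_F^{1-3\delta/2+\eps}$ on $\Fields$. Thus no exponent larger than $2/3$ is admissible for $n=2$, and the number $1/3$ in \eqref{eq:matz} can be replaced by
\[
\tfrac23\quad(d=2),\qquad 0.48\quad(d=3,4),\qquad \tfrac13+\tfrac1{3d}\quad(d\ge5).
\]
\end{cor}

The three values come from the bounds $|\Cl_F[2]|\ll D_F^{\eps}$ for $d=2$ (genus theory), $|\Cl_F[2]|\ll D_F^{0.2785}$ for $d=3,4$, and $|\Cl_F[2]|\ll D_F^{1/2-1/(2d)+\eps}$ in general \cite{BST20}.

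\begin{rem}
For $n=2$ and $d\ge3$ we do not prove that $2/3$ is admissible. By Corollary~\ref{cor:exponent} this is equivalent to the conjecture $|\Cl_F[2]|\ll_\eps D_F^\eps$ on $\Fields$. Also, like \eqref{eq:matz}, our results concern smooth test functions. We claim no rate for subsets of $\widehat H$, and we do not use Sauvageot's density principle, whose status is discussed in the introduction of \cite{FHR26}.
\end{rem}

\begin{rem}
For a curve of genus $g$ over a finite field, the everywhere unramified cusp forms on $\GL(n)$ were counted exactly by Drinfeld for $n=2$ and by Yu \cite{Yu23} in general. The factor $(n-1)\log D_F$ in Theorem~\ref{thm:n} corresponds to a coefficient $(n-1)(2g-2)$ in Yu's formula.
\end{rem}

We now outline the proof. As in \cite{Ma19}, we use Arthur's trace formula over each $F$, approximate its geometric side by a truncated integral with truncation parameter of size $\log D_F$, and interpolate. The main geometric estimate says that a conjugacy class of $\GL_n(F)$ with centralizer of dimension $e$ contributes at most $D_F^{e/2}$, up to logarithms. On the spectral side a Levi subgroup of $\GL(n)$ of dimension $e$ obeys the same bound. Using these bounds for $\SL(n)$ loses a factor $D_F^{1/2}$. For $n\ge3$ this loss is harmless, except for the classes of smallest positive dimension and for the Levi subgroup $M_P$. We evaluate these terms directly. The factor $(n-1)\log D_F$ appears as the logarithm of the conductor of the standard $L$-function of an unramified cusp form on $\GL(n-1)$. For $n=2$ we use the explicit trace formula instead.

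The spectral estimates are proved by an induction which also gives the following result. The notation is explained in \S\ref{sec:prelim}.

\begin{proposition}\label{prop:GL}
Let $G=\GL(n)$ with $n\ge2$, and let $h\in C_c^\infty(G(\R^\sig)^1)$. Then
\[
\tr R_\disc(h\cdot\One_{\cpt_f})=\vol(G(F)\bs G(\A)^1)\sum_{z\in\OOO_F^\times}h(z)+O_h\Big(D_F^{((n-1)^2+1)/2}(\log D_F)^C\Big).
\]
\end{proposition}

For $\GL(2)$ this saves the power $\frac12-\eps$ of the volume, where \cite{Ma19} saves $\frac14-\eps$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $F\in\Fields$. We write $\OOO=\OOO_F$, $D=D_F$, $\ell=\log D$, and $\A$ for the adeles of $F$. The group $G$ is $\GL(n)$ or $\SL(n)$. Its standard maximal compact subgroup is $\cpt=\cpt_\infty\cpt_f$, with $\cpt_f=G(\widehat\OOO)$. A superscript $1$ on $G(\A)$ or $G(F_\infty)$ denotes the kernel of $|\det|$, and $R_\disc$ is the representation on the discrete part of $L^2(G(F)\bs G(\A)^1)$. We fix $h\in C_c^\infty(G(F_\infty)^1)$ and put $f=h\cdot\One_{\cpt_f}$.

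Implied constants and constants called $C$ may depend on $n$, $\sig$, $h$ and $\eps$, but never on $F$. The word ``bounded'' has the same meaning. In \S\S\ref{sec:geom}--\ref{sec:approx} and in Proposition~\ref{prop:GL}, the implied constants for $h$ supported in a compact set $\Omega$ will have the form $C_\Omega\|h\|_{C^k}$, with $k$ depending only on $n$ and $\sig$.

A \emph{box} in a space of matrices over $\A$ is a set $\{Y:\|Y_\infty\|\le N,\ NY_f\text{ integral}\}$, where $N$ is a bounded positive integer and $\|\cdot\|$ is the Euclidean norm. The letter $\Psi$ denotes the characteristic function of a box, which may change from line to line.

\subsection{Measures}\label{sec:measures}
On $F_v$ we take Lebesgue measure if $v$ is real, twice Lebesgue measure if $v$ is complex, and the measure giving $\OOO_v$ volume $1$ if $v$ is finite. Thus $\vol(F\bs\A)=D^{1/2}$, and boxes have bounded volume. Unipotent radicals get their measures from the matrix entries. On $\GL_m(F_\infty)$ we use $|\det Y|^{-m}dY$, and $\GL_m(\widehat\OOO)$ has volume $1$. The maps $\det$ and $\log|\det|$ induce measures on their kernels. Since $\SL(m)$ has Tamagawa number $1$ \cite{We82},
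\begin{equation}\label{eq:volumes}
\begin{aligned}
\nu_m&:=\vol(\SL_m(F)\bs\SL_m(\A))=D^{(m^2-1)/2}\prod_{j=2}^m\zeta_F(j),\\
\tnu_m&:=\vol(\GL_m(F)\bs\GL_m(\A)^1)=\rho_FD^{1/2}\nu_m .
\end{aligned}
\end{equation}
For $G=\SL(n)$, strong approximation gives $\mu_{\Gamma_F}(\hat h)=\nu_n^{-1}\tr R_\disc(f)$.

Let $Q=MN$ be a standard parabolic subgroup of $G$. We give $M(\widehat\OOO)$ volume $1$ and $M(F_\infty)$ a Haar measure independent of $F$. For $M_P$ we take the measure of $\GL(n-1)$. In the coordinates $x=umk$, with $dk$ the probability measure on $\cpt$, we have
\[
dx=c_Q\,\delta_Q(m)^{-1}\,du\,dm\,dk
\]
with $c_Q>0$ independent of $F$. Both $N(F)\bs N(\A)$ and $M(F)\bs M(\A)^1$ have volume $\ll D^C$.

We use Siegel's mean value theorem in its adelic form \cite{We82}. For $a>b\ge1$ and a measurable function $\phi\ge0$ on $\Mat_{a\times b}(\A)$,
\begin{equation}\label{eq:siegel}
\frac1{\nu_a}\int_{\SL_a(F)\bs\SL_a(\A)}\ \sum_{\substack{\xi\in\Mat_{a\times b}(F)\\ \rk\xi=b}}\phi(g^{-1}\xi)\,dg=D^{-ab/2}\int\phi(Y)\,dY .
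\end{equation}
In dimension one we have, for $y\in\A^\times$,
\begin{equation}\label{eq:count}
\sum_{\xi\in F^\times}\Psi(\xi y)\ll|y|^{-1},\qquad\text{and the sum vanishes unless }|y|\ll1 .
\end{equation}
Indeed, by the product formula the archimedean components of the points of $Fy$ in a box are $\gg|y|^{1/d}$ apart.

\subsection{Zeta functions}
For fields of bounded degree the Brauer--Siegel theorem \cite{Br47} gives $\rho_F\gg_\eps D^{-\eps}$. If $\chi\ne1$ is a quadratic Hecke character whose conductor has bounded norm, the convexity bound gives
\begin{equation}\label{eq:convexity}
L(s,\chi)\ll\ell^d,\qquad(s-1)\zeta_F(s)\ll\ell^d\qquad(|s-1|\le1/\ell).
\end{equation}
In particular
\begin{equation}\label{eq:BS}
D^{m^2/2-\eps}\ll\tnu_m\ll D^{m^2/2}\ell^d .
\end{equation}

\subsection{Degrees and the truncation parameter}
An element $x\in\GL_n(\A)$ defines norms $\xi\mapsto\|x_v^{-1}\xi\|_v$ on the completions of $V=F^n$. Here $\|\cdot\|_v$ is the maximum norm at finite places, the Euclidean norm at real places and its square at complex places. For a subspace $W\subseteq V$ with basis $w_1,\dots,w_k$ put
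\[
\deg W=\deg_xW=-\sum_v\log\|x_v^{-1}(w_1\wedge\dots\wedge w_k)\|_v .
\]
Subquotients inherit norms, and $\deg(W/W')=\deg W-\deg W'$. Suppose that $Q$ stabilizes the standard flag $0=W_0\subset\dots\subset W_r=V$, with $\dim W_i=k_i$, and write $x=umk$. Then $\deg(W_i/W_{i-1})=\log|\det m_i|$. If $|\det x|=1$, it follows that
\begin{equation}\label{eq:modulus}
\delta_Q(m)=\exp\sum_{0<i<r}(k_{i+1}-k_{i-1})\deg W_i .
\end{equation}

The slope of a subquotient $U$ is $\deg U/\dim U$. Let $\mu_{\max}(U)$ be the largest slope of a non-zero subspace of $U$, and $\mu_{\min}(U)$ the smallest slope of a non-zero quotient. For a non-zero $F$-linear map $\varphi:U\to U'$ between subquotients, let $\|\varphi\|$ be the product of its local operator norms. Taking top exterior powers shows that the slope of $U/\ker\varphi$ exceeds that of $\varphi(U)$ by at most $\log\|\varphi\|$. Hence
\begin{equation}\label{eq:slope}
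\log\|\varphi\|\ge\mu_{\min}(U)-\mu_{\max}(U').
\end{equation}

We only use truncation parameters on one ray. For $t\ge0$ put
\[
T=(\theta_1,\dots,\theta_n),\qquad\theta_j=t(n+1-2j),\qquad T_k=\theta_1+\dots+\theta_k=tk(n-k),
\]
and $\deg^TW=\deg W-T_{\dim W}$. Let $\FFF^Q(x,T)$ be $1$ if every graded piece of the flag of $Q$ is semistable for $\deg^T$, that is, has no subspace of larger $\deg^T$-slope. Let it be $0$ otherwise. For $|\det x|=1$, the function $\FFF(x,T)=\FFF^G(x,T)$ equals $1$ if and only if $\deg_xW\le T_{\dim W}$ for all $W$.

One has $\deg(W+W')+\deg(W\cap W')\ge\deg W+\deg W'$ \cite{Gr84}. Since $k\mapsto T_k$ is concave, $\deg^T$ satisfies the same inequality. By the Harder--Narasimhan argument, every subquotient therefore has a unique filtration whose graded pieces are $\deg^T$-semistable with strictly decreasing $\deg^T$-slopes. In the notation of \cite{Ar78}, this says that for every $t\ge0$ and every standard $Q$,
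\begin{equation}\label{eq:partition}
\sum_{Q_1\subseteq Q}\ \sum_{\delta\in Q_1(F)\bs Q(F)}\FFF^{Q_1}(\delta x,T)\,\tau_{Q_1}^Q(H_{Q_1}(\delta x)-T)=1 .
\end{equation}
This way of obtaining Arthur's partition, with no regularity condition on $T$, comes from work of Stuhler, Grayson and Lafforgue; see also \cite[\S2]{Ch16}.

\section{Geometric limit multiplicity property}\label{sec:geom}

Let $J^T(f)$ be the integral over $G(F)\bs G(\A)^1$ of Arthur's modified kernel \cite{Ar78}. It is a polynomial in $T$ of degree at most $n-1$ \cite[\S2]{Ar81}. This is stated there for suitably regular $T$, but it holds for all $T$. Indeed, the proof expresses the kernel at $T$ through kernels at one suitably regular point $T_1$ and functions $\Gamma'_Q(\cdot,T-T_1)$, and these functions have compact support for every $T$. The two sides of the trace formula are expansions of $J(f)=J^0(f)$.

\begin{proposition}\label{prop:geom}
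\begin{enumerate}[label=(\roman*)]
\item If $G=\GL(n)$ and $n\ge2$, then
\[
J(f)=\tnu_n\sum_{z\in\OOO^\times}h(z)+O\big(D^{((n-1)^2+1)/2}\ell^C\big).
\]
\item If $G=\SL(n)$ and $n\ge3$, then
\[
J(f)=\nu_n\sum_{z\in Z_{\Gamma_F}}h(z)+O(\tnu_{n-1}).
\]
\end{enumerate}
\end{proposition}

For a conjugation invariant set $\ccc\subseteq\GL_n(F)$ put
\[
j^T_\ccc(f)=\int_{G(F)\bs G(\A)^1}\FFF(x,T)\sum_{\gamma\in\ccc\cap G(F)}f(x^{-1}\gamma x)\,dx .
\]
We omit the subscript if $\ccc=\GL_n(F)$. An element $\gamma$ is called \emph{minimal} if $\gamma-a$ has rank one for some $a\in F$, and $j^T_{\min}(f)$ denotes the contribution of the minimal elements. The proposition follows from the next three lemmas, in which $C_0$ is a sufficiently large constant. They are proved in \S\S\ref{sec:aux}--\ref{sec:approx}.

\begin{lemma}\label{lem:class}
Let $\ccc$ be a conjugacy class of $\GL_n(F)$ whose centralizer in $\GL(n)$ has dimension $e$. For both groups $G$ and all $t\ge\ell$ we have $j^T_\ccc(f)\ll D^{e/2}t^C$.
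\end{lemma}

\begin{lemma}\label{lem:min}
Let $G=\SL(n)$ with $n\ge3$. There is a number $\alpha=\alpha(F,h)$ such that $j^T_{\min}(f)=\alpha t+O(\tnu_{n-1})$ for all $t\ge C_0\ell$.
\end{lemma}

\begin{lemma}\label{lem:approx}
For $t\ge C_0\ell$ we have $J^T(f)=j^T(f)+O(1)$, and the subset of $G(F)\bs G(\A)^1$ on which $\FFF(x,T)=0$ has volume $O(1)$.
\end{lemma}

\section{Auxiliary results on contributing elements}\label{sec:aux}

Call a conjugacy class $\ccc\subseteq\GL_n(F)$ \emph{contributing} if some $\GL_n(\A)$-conjugate of one of its elements lies in the support of $f$. Let $\prod_ip_i^{m_i}$ be its characteristic polynomial, with $p_i\in F[X]$ distinct, monic and irreducible, and put $E_i=F[X]/(p_i)$. Identify $F^n$ with $\bigoplus_iE_i^{m_i}$ by means of the bases $1,X,X^2,\dots$ of the $E_i$, and let $\sigma$ be multiplication by $X$. Then $\ccc$ contains an element with semisimple part $\sigma$. The centralizer $G_\sigma$ of $\sigma$ in $\GL(n)$ satisfies $G_\sigma(\A)=\prod_i\GL_{m_i}(\A_{E_i})$. We give this group the measure of \S\ref{sec:measures} for the fields $E_i$.

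\begin{lemma}\label{lem:descent}
\begin{enumerate}[label=(\roman*)]
\item The polynomials $p_i$ lie in a finite subset of $\R^\sig[X]$ which is independent of $F$. The number of contributing classes is bounded, and $D_{E_i}\asymp D^{[E_i:F]}$.
\item Let $\gamma\in\ccc$ have semisimple part $\sigma$, and suppose that $x^{-1}\gamma x$ lies in a given box. Then $x\in G_\sigma(\A)\CCC$, where $\CCC$ is the set of all $z\in\GL_n(\A)$ such that $z$ and $z^{-1}$ lie in a suitable box.
\item The image of $\CCC$ in $G_\sigma(\A)\bs\GL_n(\A)$ has bounded volume.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The coefficients of $p_i$ are algebraic integers of degree at most $d$, all of whose conjugates are bounded. There are finitely many such numbers, which gives the first assertion (cf.\ \cite{Ma19}). A class is determined by its characteristic polynomial and by partitions of the $m_i$, so the number of classes is bounded. The relative discriminant of $E_i/F$ divides the discriminant of $p_i$, which has bounded norm.

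(ii) We have $\sigma=q(\gamma)$ for a polynomial $q$ depending only on the characteristic polynomial. By (i), $q$ ranges over a finite set. Hence $x^{-1}\sigma^jx$ lies in a box for $0\le j<n$. The discriminant of $\prod_ip_i$ multiplies $\OOO_E:=\prod_i\OOO_{E_i}$ into $\OOO[\sigma]$. So $\Lambda=x_f\widehat\OOO^n$ satisfies $\Lambda\subseteq\OOO_E\Lambda\subseteq N^{-1}\Lambda$ for a bounded integer $N$. The lattice $\OOO_E\Lambda$ equals $y_f\Lambda_0$ for some $y_f\in G_\sigma(\A_f)$, where $\Lambda_0=\bigoplus_i\widehat\OOO_{E_i}^{m_i}$. After enlarging $N$ we also have $\widehat\OOO^n\subseteq\Lambda_0\subseteq N^{-1}\widehat\OOO^n$. Thus $y_f^{-1}x_f$ and its inverse have bounded denominators. At infinity, $\sigma$ is one of finitely many semisimple matrices, and $x\mapsto x^{-1}\sigma x$ is a proper map on $G_\sigma(F_\infty)\bs\GL_n(F_\infty)$.

(iii) A set of the form $\CCC$ has bounded volume, because the number of lattices between $N\widehat\OOO^n$ and $N^{-1}\widehat\OOO^n$ is bounded. Let $\Omega_\sigma$ be the product of $\prod_i\GL_{m_i}(\widehat\OOO_{E_i})$ and a fixed compact neighborhood of $1$ in $G_\sigma(F_\infty)$. Then $\vol(\Omega_\sigma)\gg1$, and $\Omega_\sigma\CCC$ lies in another set of the form $\CCC$. The image of $\CCC$ has volume at most $\vol(\Omega_\sigma\CCC)/\vol(\Omega_\sigma)$.
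\end{proof}

To compare $\SL(n)$ with $\GL(n)$, fix a small neighborhood $\mathcal U$ of $1$ in $F_\infty^\times$. An element of $\OOO$ which is close to $1$ at all infinite places equals $1$. So we can choose $\mathcal U$ independently of $F$ such that
\begin{equation}\label{eq:U}
z,z'\in\mathcal U,\quad(z/z')^n\in\OOO\quad\Longrightarrow\quad z=z'.
\end{equation}
Taking determinants, we see that the map
\begin{equation}\label{eq:thicken}
\mathcal U\times\SL_n(F)\bs\SL_n(\A)/\SL_n(\widehat\OOO)\longrightarrow\GL_n(F)\bs\GL_n(\A)/\GL_n(\widehat\OOO),\qquad(z,x)\mapsto zx,
\end{equation}
is injective. It multiplies measures by a constant independent of $F$.

\section{The contribution of a conjugacy class}\label{sec:class}

In this section we prove Lemma~\ref{lem:class}. Nilpotent endomorphisms will be counted along their flags of kernels, an idea taken from \cite{Sc16,Ch16}.

We may assume that $\ccc$ is contributing. Let $\omega$ be the characteristic function of the set of $x\in\GL_n(\A)$ such that $\deg_xV\ge-n^2t$ and $\deg_xW\le n^2t$ for all $W$. We thicken the domain of integration by scalars, using \eqref{eq:thicken} if $G=\SL(n)$ and positive real scalars if $G=\GL(n)$. This gives
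\[
j^T_\ccc(f)\ll\int_{\GL_n(F)\bs\GL_n(\A)}\omega(x)\sum_{\gamma\in\ccc}\Psi(x^{-1}\gamma x)\,dx .
\]
The elements of $\ccc$ with semisimple part $\sigma$ are the $\sigma+Y$, where $Y$ runs over one nilpotent orbit $\mathfrak o$ of $G_\sigma(F)$. We unfold to $G_\sigma(F)\bs\GL_n(\A)$ and apply Lemma~\ref{lem:descent}. The result is
\begin{equation}\label{eq:descended}
j^T_\ccc(f)\ll\sup_{z\in\CCC}\int_{G_\sigma(F)\bs G_\sigma(\A)}\omega(yz)\sum_{Y\in\mathfrak o}\Psi(y^{-1}Yy)\,dy,
\end{equation}
where $\Psi$ now refers to a product of boxes over the $\A_{E_i}$.

For $Y\in\mathfrak o$ let $a_{ij}$ be the $E_i$-dimension of the $i$-th component of $\ker Y^j/\ker Y^{j-1}$. Then
\begin{equation}\label{eq:dim}
a_{i1}\ge a_{i2}\ge\cdots,\qquad n=\sum_{i,j}[E_i:F]\,a_{ij},\qquad e=\sum_{i,j}[E_i:F]\,a_{ij}^2 .
\end{equation}
Let $Q=MU$ be the standard parabolic subgroup of $G_\sigma$ with blocks $a_{ij}$. Write the Lie algebra of $U$ as $\uuu=\bigoplus_{k\ge1}\uuu_k$, where $\uuu_k$ is the $k$-th block superdiagonal. Let $\uuu_1'\subseteq\uuu_1$ consist of the elements all of whose blocks are injective. The elements of $\mathfrak o$ whose flag of kernels is the standard one are exactly those of $\uuu_1'(F)+\uuu_{\ge2}(F)$. So we can unfold \eqref{eq:descended} to $Q(F)\bs G_\sigma(\A)$, with $Y$ restricted to this set.

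Write $y=umk$. We claim that on the support of the integrand
\begin{equation}\label{eq:detbound}
\log|\det m_{ij}|_{\A_{E_i}}=O(t)\qquad\text{for all }i,j.
\end{equation}
The $j$-th member $W$ of the flag in $E_i^{m_i}$ is the kernel of $\varphi=p_i(\sigma+Y)^j$, and $\|\varphi\|\ll1$ for the norms defined by $yz$. Hence $\deg(V/W)\le\deg\varphi(V)+O(1)$. Together with $\omega(yz)=1$ this gives $\deg_{yz}W=O(t)$. On the other hand
\[
\deg_{yz}W=\sum_{j'\le j}\log|\det m_{ij'}|_{\A_{E_i}}+\deg_{kz}W .
\]
The last term is bounded, since $W$ is a coordinate subspace and $(kz)^{\pm1}$ lie in a box. This proves \eqref{eq:detbound}.

After replacing $\omega$ by the conditions \eqref{eq:detbound}, the integral factors over $i$. We treat one factor and drop the index $i$. Let $Y_1\in\uuu_1'(E)$ have blocks $\xi_j\in\Mat_{a_j\times a_{j+1}}(E)$. The map $X\mapsto[Y_1,X]$ from $\uuu_k$ to $\uuu_{k+1}$ has components $\xi_jX_{j+1}-X_j\xi_{j+k}$. It is surjective: since $\xi_{j+k}$ is injective, one can solve for the $X_j$ in descending order of $j$.

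For $X\in\uuu_k(\A_E)$, conjugation by $1+X$ acts on $Y_1+\uuu_{\ge2}(\A_E)$, modulo $\uuu_{\ge k+2}(\A_E)$, as translation by $[Y_1,X]$. We average over $\uuu_k(E)\bs\uuu_k(\A_E)$ in descending order of $k$. The step $k$ replaces the sum over $\uuu_{k+1}(E)$ by $D_E^{-\dim\uuu_{k+1}/2}$ times the integral over $\uuu_{k+1}(\A_E)$. Therefore
\begin{multline*}
\delta_Q(m)^{-1}\int_{U(E)\bs U(\A_E)}\sum_{Y\in Y_1+\uuu_{\ge2}(E)}\Psi(m^{-1}u^{-1}Yum)\,du\\
=\delta_Q(m)^{-1}D_E^{\dim\uuu_1/2}\int_{\uuu_{\ge2}(\A_E)}\Psi(m^{-1}(Y_1+Z)m)\,dZ\\
\ll\prod_jD_E^{a_ja_{j+1}/2}\,\frac{|\det m_{j+1}|^{a_j}}{|\det m_j|^{a_{j+1}}}\,\Psi(m_j^{-1}\xi_jm_{j+1}).
\end{multline*}

We sum over the $\xi_j$ and integrate over $m_1,m_2,\dots$ in this order, subject to \eqref{eq:detbound}. At the $j$-th step only the $j$-th factor involves $m_j$. Put $a=a_j$ and $b=a_{j+1}$. If $a>b$, then by \eqref{eq:siegel} over $E$ (or trivially if $b=0$) this step contributes
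\[
\ll t\vol(\GL_a(E)\bs\GL_a(\A_E)^1)\ll t^CD_E^{a^2/2}.
\]
If $a=b$, the sum over $\xi_j\in\GL_a(E)$ unfolds the integral to $\GL_a(\A_E)$. The variable $g=m_j^{-1}m_{j+1}$ satisfies $|\det g|^{1/t}\gg1$ by \eqref{eq:detbound}. So this step contributes
\[
\ll D_E^{a^2/2}\int_{\GL_a(\A_E)}\Psi(g)|\det g|^{a+1/t}\,dg\ll D_E^{a^2/2}\prod_{k=1}^a\zeta_E(k+1/t)\ll t^CD_E^{a^2/2}.
\]
Here we used $\zeta_E(s)\le\zeta(s)^{[E:\Q]}$ for $s>1$. Multiplying over $j$ and $i$, and using \eqref{eq:dim} and $D_{E_i}\asymp D^{[E_i:F]}$, we obtain Lemma~\ref{lem:class}.\qed

\section{The minimal contribution}\label{sec:min}

In this section we prove Lemma~\ref{lem:min}, so $G=\SL(n)$ and $n\ge3$. A minimal element $\gamma$ determines the scalar $a$, the line $L=\operatorname{im}(\gamma-a)$ and the hyperplane $L'=\ker(\gamma-a)$. Its remaining eigenvalue is $b=a^{1-n}$. By Lemma~\ref{lem:descent} only units $a$ from a fixed finite subset of $\R^\sig$ contribute. We fix one of them.

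Put $\tau=T_1=T_{n-1}=(n-1)t$. We first evaluate the integral with $\FFF(x,T)$ replaced by the two conditions
\begin{equation}\label{eq:two}
\deg_xL\le\tau,\qquad\deg_xL'\le\tau .
\end{equation}
We then show that this replacement changes it by $O(1)$.

\subsection{The simplified integral}
Suppose that $b\ne a$. Then $\gamma$ is $G(F)$-conjugate to $\gamma_0=\operatorname{diag}(b,a,\dots,a)$. Let $Q=MN$ be of type $(1,n-1)$, so that $M\simeq\GL(n-1)$ is the centralizer of $\gamma_0$. For $x=muk$ with $u\in N(\A)=\A^{n-1}$ we have
\[
\deg L=\log|m_1|,\qquad\deg L'=-\log|m_1|-\log\|(1,u)\|,
\]
where $\|(1,u)\|=\prod_v\|(1,u_v)\|_v$. So the simplified integral is a constant multiple of
\begin{equation}\label{eq:split}
\tnu_{n-1}\int_\cpt\int_{N(\A)}f(k^{-1}u^{-1}\gamma_0uk)\big(2\tau+\log\|(1,u)\|\big)\,du\,dk .
\end{equation}
On the support, $(b-a)u$ lies in a box, and hence so does $u$. Thus $\log\|(1,u)\|$ is bounded, and \eqref{eq:split} has the form $\alpha t+O(\tnu_{n-1})$.

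Suppose that $b=a$, so that $L\subseteq L'$. Let $Q$ be of type $(1,n-2,1)$. The minimal elements with the standard flag $L\subseteq L'$ are the $a+\xi e_{1n}$ with $\xi\in F^\times$, where $e_{1n}$ is the elementary matrix. They commute with the unipotent radical of $Q$. For $m=\operatorname{diag}(s,m_2,s')$ we have $m^{-1}e_{1n}m=(s'/s)e_{1n}$, and
\[
\deg L=\log|s|,\qquad\deg L'=-\log|s'|,\qquad\delta_Q(m)=|s/s'|^{n-1}.
\]
Put $\phi(y)=\int_\cpt f(k^{-1}(a+ye_{1n})k)\,dk$. In the variable $y=\xi s'/s$, the simplified integral is a constant multiple of
\[
D^{(2n-3)/2}\,\nu_{n-2}\,\tnu_1\int_{\A^\times}\phi(y)|y|^{n-1}\max(0,2\tau+\log|y|)\,d^\times y .
\]
The factor in front is $\asymp\tnu_{n-1}$ by \eqref{eq:volumes}. The maximum differs from $2\tau$ by at most $|\log|y||$. Since $n-1\ge2$ and $|y|$ is bounded on the support of $\phi$,
\[
\int_{\A^\times}|\phi(y)||y|^{n-1}(1+|\log|y||)\,d^\times y\ll\int_{\A^\times}\Psi(y)|y|^{3/2}\,d^\times y\ll\zeta_F(3/2)\ll1 .
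\]
So we again obtain an expression $\alpha t+O(\tnu_{n-1})$.

\subsection{The remaining truncation conditions}
Consider a pair $(x,\gamma)$ which satisfies \eqref{eq:two} and $f(x^{-1}\gamma x)\ne0$, but for which $\FFF(x,T)=0$. Choose $W$ with $\deg^TW$ maximal, and put $k=\dim W$. Then $\deg W>T_k$, so $W$ differs from $0$, $L$, $L'$ and $V$. Maximality gives $\mu_{\min}(W)\ge\theta_k$ and $\mu_{\max}(V/W)\le\theta_{k+1}=\theta_k-2t$. The map $W\to V/W$ induced by $\gamma$ has bounded norm, so it vanishes by \eqref{eq:slope} if $C_0$ is large. Hence $L\subseteq W$ or $W\subseteq L'$, and one of the following holds:
\[
\text{(a) }L\subsetneq W\not\subseteq L',\qquad\text{(b) }L\subsetneq W\subsetneq L',\qquad\text{(c) }L\not\subseteq W\subsetneq L'.
\]
In each case we bound the integral over $x$ of $\sum_{\gamma,W}\Psi(x^{-1}\gamma x)$, subject to \eqref{eq:two} and $\deg W>T_k$. The substitution $(x,\gamma,W)\mapsto({}^tx^{-1},{}^t\gamma,W^\perp)$ preserves degrees and exchanges (a) and (c). So it suffices to treat (a) and (b). Write $l$, $w$, $l'$ for the degrees of $L$, $W$, $L'$.

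In case (a) we have $2\le k\le n-1$. Unfold to the parabolic subgroup $Q=MN$ of type $(1,k-1,n-k)$. The only non-zero row of $\gamma-a$ is then the first one. It equals $(b-a,\xi,\eta)$ with $\xi\in F^{k-1}$, $\eta\in F^{n-k}$ and $(b-a,\xi)\ne0$. Conjugation by $u\in N(\A)$ changes it to
\[
\big(b-a,\ \xi+(b-a)u_{12},\ \eta+(b-a)u_{13}+\xi u_{23}\big).
\]
Averaging over $N(F)\bs N(\A)$ therefore turns the sum over $\eta$ into an integral. It does the same for $\xi$ if $b\ne a$. If $b=a$, then $\xi\ne0$. In that case we bound the sum over $\xi$ by the integral as well, using \eqref{eq:count} if $k=2$, and averaging over $\SL(k-1)$ with \eqref{eq:siegel} if $k\ge3$. So for given $l$ and $w$ the mean value of $\sum_\gamma\Psi(x^{-1}\gamma x)$ is
\[
\ll\int_{\A^{n-1}}\Psi(m_1^{-1}\xi m_2,\ m_1^{-1}\eta m_3)\,d\xi\,d\eta\ll|m_1|^n=e^{nl}.
\]
By \eqref{eq:modulus}, $\delta_Q(m)=e^{kl+(n-1)w}$. Thus case (a) contributes
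\[
\ll D^C\int_{l\le\tau}\int_{w>T_k}e^{(n-k)l-(n-1)w}\,dw\,dl\ll D^Ce^{-(n-1)(n-k)(k-1)t}\le D^Ce^{-t}.
\]

In case (b) we have $2\le k\le n-2$. Unfold to the parabolic subgroup $Q$ of type $(1,k-1,n-k-1,1)$, so that $\gamma=a+\xi e_{1n}$ with $\xi\in F^\times$. By \eqref{eq:count} the sum over $\xi$ is $\ll e^{l+l'}$, and it vanishes unless $l+l'\ge-C$. With \eqref{eq:two} this gives $|l|,|l'|\le\tau+C$. Now $\delta_Q(m)=e^{kl+(n-2)w+(n-k)l'}$, and in our range
\[
-(k-1)l-(n-k-1)l'\le|n-2k|\tau+O(1)\le(n-4)(n-1)t+O(1).
\]
Since $w>T_k\ge2(n-2)t$, case (b) contributes
\[
\ll D^Ct^2e^{((n-4)(n-1)-2(n-2)^2)t}=D^Ct^2e^{-(n^2-3n+4)t}\ll D^Ce^{-t}.
\]
Both bounds are $O(1)$ for $t\ge C_0\ell$. This proves Lemma~\ref{lem:min}.\qed

\section{Proof of Lemma \ref{lem:approx} and Proposition \ref{prop:geom}}\label{sec:approx}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
By unfolding and \eqref{eq:modulus}, the set where some $W$ of dimension $k$ has $\deg W>T_k$ has volume $\ll D^Ce^{-nT_k}$. This gives the second assertion.

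For the first we follow the proof of \cite[Theorem 7.1]{Ar78} and use \eqref{eq:slope} to control the dependence on $F$. In this proof the integrals over $\nnn_Q(\A)$, where $\nnn_Q$ is the Lie algebra of $N_Q$, are normalized so that $\nnn_Q(F)$ has covolume $1$. Put
\[
K_Q(x)=\sum_{\gamma\in M_Q(F)}\int_{\nnn_Q(\A)}f(x^{-1}(\gamma+Z)x)\,dZ .
\]
Inserting \eqref{eq:partition} into the modified kernel, as in \cite[\S7]{Ar78}, gives
\begin{equation}\label{eq:arthur}
|J^T(f)-j^T(f)|\le\sum_{Q_1\subsetneq Q_2}\int_{Q_1(F)\bs G(\A)^1}\FFF^{Q_1}(x,T)\,\sigma_1^2(X)\,|K_{1,2}(x)|\,dx,
\end{equation}
where
\[
X=H_{Q_1}(x)-T\in\aaa_{Q_1}^G,\qquad K_{1,2}=\sum_{Q_1\subseteq Q\subseteq Q_2}(-1)^{\dim\aaa_Q^G}K_Q .
\]
Let $V_1,\dots,V_r$ be the graded pieces of the flag of $Q_1$. The coordinate $X_i$ is the $\deg^T$-slope of $V_i$. Let $I$ be the set of $i$ such that $V_i$ and $V_{i+1}$ lie in one block of $Q_2$. On the support of the characteristic function $\sigma_1^2$ we have $X_i>X_{i+1}$ for $i\in I$, and
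\[
\|X\|\ll\beta:=\max_{i\in I}(X_i-X_{i+1})
\]
by \cite[Lemma 6.1, Corollary 6.2]{Ar78}. Semistability gives $\mu_{\min}(V_i)\ge X_i+\theta_{k_i}$ and $\mu_{\max}(V_i)\le X_i+\theta_{k_{i-1}+1}$. By \eqref{eq:slope}, a non-zero map $\varphi:V_i\to V_j$ therefore satisfies
\begin{equation}\label{eq:gap}
\log\|\varphi\|\ge X_i-X_j+2t\quad(i<j),\qquad\log\|\varphi\|\ge-2nt\quad(i=j).
\end{equation}

If $\gamma\in M_Q(F)$ contributes to $K_Q(x)$, it has bounded norm on the graded pieces of the flag of $Q$. If it were not in $Q_1(F)$, it would induce a non-zero map $V_i\to V_j$ with $i<j$ in one block of $Q$. This contradicts \eqref{eq:gap} for large $C_0$. So $\gamma\in Q_1(F)$, and Poisson summation on the Lie algebra of $N_{Q_1}\cap M_Q$ gives
\[
K_Q(x)=\sum_{\gamma\in M_{Q_1}(F)}\sum_\xi\Phi_\gamma(\xi),\qquad
\Phi_\gamma(\xi)=\int_{\nnn_{Q_1}(\A)}f(x^{-1}(\gamma+Z)x)\,\psi(\tr\xi Z)\,dZ .
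\]
Here $\psi$ is the standard character of $F\bs\A$, and $\xi$ runs over the rational matrices with blocks $\xi_{ji}:V_i\to V_j$, for $i<j$ in one block of $Q$. In the alternating sum $K_{1,2}$, a matrix $\xi$ survives only if for every $i_0\in I$ it has a non-zero block $\xi_{ji}$ with $i\le i_0<j$.

Write $x=pk$, where $p\in Q_1(\A)$ has Levi component $m$. Let $\xi'$ be the strictly lower block triangular part of $p^{-1}\xi p$. We substitute $Z\mapsto pZp^{-1}$, translate $Z$, and integrate by parts. This shows that $\Phi_\gamma(\xi)$ vanishes unless $m^{-1}\gamma m$ lies in a box and the entries of $\xi'_f$ lie in the inverse different. It also shows that for any fixed $A$,
\[
\Phi_\gamma(\xi)\ll\delta_{Q_1}(m)\,\|\xi'_\infty\|^{-A}.
\]
By the second inequality in \eqref{eq:gap}, the archimedean components of the points $m^{-1}\gamma m$ in the box are $\gg e^{-2nt/d}$ apart. So there are $\ll e^{2n^3t}$ relevant $\gamma$.

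Let $\xi\ne0$ satisfy the condition at the finite places, and choose a non-zero block $\xi_{ji}$ with $j-i$ maximal. The corresponding block of $\xi'$ is $m_j^{-1}\xi_{ji}m_i$, and the product of its norms at the finite places is at most $D$. By \eqref{eq:gap}, $\|\xi'_\infty\|^d\gg e^{2t}/D\ge1$. As these $\xi$ together with $0$ form a group, the points $\xi'_\infty$ are $\gg1$ apart. If $\xi$ survives, we make the same choice among the blocks with $i\le i_0<j$, where $i_0$ attains the maximum $\beta$. This gives $\|\xi'_\infty\|^d\gg e^{2t+\beta}/D$. With $A=n^2d+(n^3+1)d$ we conclude that
\[
K_{1,2}(x)\ll\delta_{Q_1}(m)\,e^{2n^3t}\big(De^{-2t-\beta}\big)^{n^3+1}\le\delta_{Q_1}(m)\,D^Ce^{-2t-\beta}.
\]
Since $\|X\|\ll\beta$, the right hand side of \eqref{eq:arthur} is $\ll D^Ce^{-2t}$. This is $O(1)$ for $t\ge C_0\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
By \eqref{eq:dim}, the dimension $e$ of a centralizer is the sum of the squares of the parts of a partition of $n$. For a non-central class all parts are at most $n-1$, so $e\le(n-1)^2+1$. If $n\ge3$ and the class is neither central nor minimal, all parts are at most $n-2$, so $e\le n(n-2)=(n-1)^2-1$. By \eqref{eq:BS},
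\begin{equation}\label{eq:room}
D^{n(n-2)/2}\ell^C\ll\tnu_{n-1}.
\end{equation}
In case (ii), Lemmas~\ref{lem:class}--\ref{lem:descent} now show that
\[
J^T(f)-\nu_n\sum_{z\in Z_{\Gamma_F}}h(z)-\alpha t\ll\tnu_{n-1}\qquad(C_0\ell\le t\le nC_0\ell).
\]
The left hand side is a polynomial in $t$ of degree at most $n-1$. Its value at $0$ is a fixed linear combination of its values at $t=jC_0\ell$ for $1\le j\le n$. This proves (ii). The same argument, without the term $\alpha t$, proves (i).
\end{proof}

\section{Spectral limit multiplicity property}\label{sec:spec}

In this section we prove Proposition~\ref{prop:GL} and the following result.

\begin{proposition}\label{prop:spec}
For $G=\SL(n)$ with $n\ge3$ we have
\[
J(f)-\tr R_\disc(f)=\tnu_{n-1}\big((n-1)A_F(h)\,\ell+O(1)\big).
\]
\end{proposition}

Since $\tnu_{n-1}/\nu_n=\rho_FD^{1-n}/\zeta_F(n)$, this and Proposition~\ref{prop:geom}(ii) give the formula of Theorem~\ref{thm:n}. Its last assertion follows because $A_F(h)\ge h_P(1)>0$ when $h\ge0$ and $h(1)>0$.

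By \cite[Corollary 1]{FLM11}, $J(f)-\tr R_\disc(f)$ is a finite linear combination, with coefficients independent of $F$, of absolutely convergent integrals
\begin{equation}\label{eq:FLM}
\int_{i(\aaa_{M'}^G)^*}\tr\big(\Delta(\lambda)\,M(w)\,I_Q(\lambda,f)\big)\,d\lambda .
\end{equation}
The symbols have the following meaning.
\begin{itemize}
\item $Q=MN$ represents an association class of proper parabolic subgroups, and $I_Q(\lambda)$ is induced from the discrete spectrum of $M$ twisted by $\lambda$.
\item $w$ lies in the Weyl group $W(M)$ and has fixed space $\aaa_{M'}$. The operator $M(w)$ is unitary and commutes with $I_Q(\lambda)$.
\item $\Delta(\lambda)$ is a product of unitary intertwining operators $M_{Q'|Q''}(\lambda)$ and of $\dim\aaa^G_{M'}$ first derivatives of rank one intertwining operators. The $j$-th derivative depends only on a linear form $\langle\lambda,\beta_j^\vee\rangle$, and these forms are coordinates on $(\aaa^G_{M'})^*$.
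\end{itemize}

Let $\Pi_m$ be the set of representations in the discrete spectrum of $\GL_m(\A)$ which are trivial on the central subgroup $\R_{>0}$ and unramified at all finite places. They occur with multiplicity one. We write $\|\pi\|$ for $2$ plus the norm of the infinitesimal character of $\pi_\infty$, and define $\|\tau\|$ in the same way for a $\cpt_\infty$-type $\tau$.

Let $\DDD=1-\Omega+2\Omega_{\cpt_\infty}$ be the usual elliptic element built from the two Casimir operators. On a $\cpt_\infty$-type $\tau$ of an irreducible unitary representation $\pi$ it acts by a scalar. By elliptic regularity this scalar is bounded below by a constant times a fixed positive power of $\|\pi\|+\|\tau\|$. For a lowest $\cpt_\infty$-type it is $\ll\|\pi\|^2$ (see \cite{Vo81} and \cite[\S5]{FLM15}).

On the $\cpt_f$-fixed vectors, the rank one intertwining operator attached to $\pi_1\in\Pi_{m_1}$ and $\pi_2\in\Pi_{m_2}$ factors as $n(s,\pi_1,\pi_2)R_\infty(s)$ \cite{MS04}. Up to a constant of modulus one,
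\[
n(s,\pi_1,\pi_2)=\frac{\Lambda(s,\pi_1\times\tilde\pi_2)}{\Lambda(1+s,\pi_1\times\tilde\pi_2)},
\]
where $\Lambda=D^{m_1m_2s/2}L_\infty L$ is the completed Rankin--Selberg $L$-function. The normalized archimedean operator $R_\infty(s)$ is unitary on the imaginary axis. Its restriction to a $\cpt_\infty$-type $\tau$ satisfies
\begin{equation}\label{eq:local}
\int_\R\|R_\infty'(iy)|_\tau\|\,\frac{dy}{1+y^2}\ll\|\tau\|^C,
\end{equation}
uniformly in the inducing representation \cite{MS04}, \cite[\S5]{FLM11}. This is a statement about real groups, so it is uniform in $F$.

The next lemma is a version of estimates in \cite{Mu07,FLM15} which keeps track of the field.

\begin{lemma}\label{lem:winding}
We have
\[
\int_\R|n'(iy,\pi_1,\pi_2)|\,\frac{dy}{1+y^2}\ll\ell+\log(\|\pi_1\|+\|\pi_2\|).
\]
\end{lemma}

\begin{proof}
By \cite{MW89}, $\pi_i$ is the Langlands quotient of the representation induced from $\sigma_i|\det|^{(a_i-1)/2}\otimes\dots\otimes\sigma_i|\det|^{(1-a_i)/2}$, for some $a_i\mid m_i$ and some cuspidal $\sigma_i\in\Pi_{m_i/a_i}$. In particular $\|\sigma_i\|\ll\|\pi_i\|$. Put $\Lambda(s)=\Lambda(s,\sigma_1\times\tilde\sigma_2)$. Then $\Lambda(s,\pi_1\times\tilde\pi_2)$ is a product of boundedly many expressions $\Lambda(s-c)\Lambda(s-c+1)\cdots\Lambda(s+c)$, with $c\in\frac12\Z_{\ge0}$ bounded. So $n(s,\pi_1,\pi_2)$ is a constant times the product of the quotients $\Lambda(s-c)/\Lambda(1+s+c)$. The functional equation gives
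\begin{equation}\label{eq:logder}
-\frac{n'}n(iy,\pi_1,\pi_2)=2\sum_c\Re\frac{\Lambda'}\Lambda(1+c+iy).
\end{equation}

The function $\Lambda$ has order one, at most simple poles at $0$ and $1$, and zeros $\varrho$ only in $0<\Re s<1$. Hence, by \cite[Theorem 5.6]{IK04},
\[
\Re\frac{\Lambda'}\Lambda(s)=\sum_\varrho\Re\frac1{s-\varrho}-\epsilon\,\Re\Big(\frac1s+\frac1{s-1}\Big),\qquad\epsilon\in\{0,1\}.
\]
On the line $\Re s=1+c$ the polar terms are bounded, and the other terms are positive. The integral of $\Re(1+c+iy-\varrho)^{-1}$ against the Poisson kernel $2/(\pi(4+y^2))$ is $\Re(3+c-\varrho)^{-1}$. Therefore
\[
\int_\R\Big|\Re\frac{\Lambda'}\Lambda(1+c+iy)\Big|\,\frac{dy}{1+y^2}\ll1+\Big|\frac{\Lambda'}\Lambda(3+c)\Big| .
\]
By the Jacquet--Shalika bounds on the local parameters, the Euler product contributes $O(1)$ to the right hand side. The gamma factors contribute $O(\log(\|\sigma_1\|+\|\sigma_2\|))$, and the power of $D$ contributes $O(\ell)$.
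\end{proof}

As in \cite{FLM15}, we argue by induction on the rank. Consider the statement
\begin{equation}\tag{$B_m$}
\sum_{\pi\in\Pi_m}\|\pi\|^{-k}\ll\tnu_m\qquad\text{for some }k=k(m,\sig).
\end{equation}

\begin{lemma}\label{lem:levi}
Assume $(B_m)$ for all $m<n$, and let $Q$ be of type $(n_1,\dots,n_r)$ with $r\ge2$. For both groups $G$, the integral \eqref{eq:FLM} is $\ll\ell^{n-1}\|\DDD^kh\|_{L^1}\prod_i\tnu_{n_i}$ for some $k=k(n,\sig)$.
\end{lemma}

\begin{proof}
The integral is at most $\|\DDD^kh\|_{L^1}\,S_G$ in absolute value, where
\[
S_G=\int\|\Delta(\lambda)I_Q(\lambda,\DDD)^{-k}\|_1\,d\lambda
\]
and $\|\cdot\|_1$ is the trace norm on the $\cpt_f$-fixed vectors.

Let $G=\GL(n)$. Decompose the space of these vectors according to $\pi\in\prod_i\Pi_{n_i}$ and the $\cpt_\infty$-type $\tau$. Each piece has dimension at most $(\dim\tau)^2$ and is preserved by $\Delta(\lambda)$. On it $\DDD^{-k}$ acts by a scalar $\ll(\|\pi\|+\|\tau\|+\|\lambda\|)^{-k'}$, where $k'\to\infty$ with $k$. We integrate in the coordinates $\langle\lambda,\beta_j^\vee\rangle$, using \eqref{eq:local} and Lemma~\ref{lem:winding}. We then sum over $\tau$, and over $\pi$ using $(B_{n_i})$. This gives $S_{\GL(n)}\ll\ell^{n-1}\prod_i\tnu_{n_i}$.

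It remains to show that $S_{\SL(n)}\ll S_{\GL(n)}$. The $\cpt_f$-fixed vectors of $I_Q$ for $\GL(n)$ are half-densities on $A_MM(F)N(\A)\bs\GL_n(\A)/\cpt_f$, where $A_M\simeq\R_{>0}^r$. The determinant maps this space onto $\R_{>0}F^\times\bs\A^\times/\widehat\OOO^\times$, and the fiber over $1$ is the corresponding space for $\SL(n)$. Let $\mathcal U^1$ be the set of elements of norm one in $\mathcal U$. By \eqref{eq:U}, the translates of this fiber by the elements of $\mathcal U^1$ are disjoint and fill an open set.

Fix $0\ne\eta\in C_c^\infty(\mathcal U^1)$. For $\varphi$ on the fiber put $(\iota_\eta\varphi)(zx)=\eta(z)\varphi(x)$, extended by zero. Then $\iota_\eta$ is a multiple of an isometry and commutes with $\SL_n(F_\infty)$. If $\varphi$ is a square integrable automorphic form, so is each component of $\iota_\eta\varphi$ under the compact central torus $\GL_1(F_\infty)^1/\OOO^\times$. Hence $\iota_\eta$ respects the discrete spectra of the Levi subgroups. The intertwining operators are defined by integrals over unipotent subgroups and analytic continuation. So they act fiber by fiber, and $\iota_\eta$ commutes with $\Delta(\lambda)$.

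Finally, $\DDD_{\GL}=\DDD_{\SL}+\DDD_Z$, where $\DDD_Z$ is a Laplacian on the center, and $\DDD_Z\iota_\eta=\iota_{\DDD_Z\eta}$. So $B_\lambda=\DDD_{\GL}^k\iota_\eta\DDD_{\SL}^{-k}$ has norm $\ll\|\iota_\eta\|$, uniformly in $\lambda$ and $F$. The identity
\[
\iota_\eta\,\Delta(\lambda)\DDD_{\SL}^{-k}=\Delta(\lambda)\DDD_{\GL}^{-k}B_\lambda
\]
now gives $S_{\SL(n)}\ll S_{\GL(n)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:GL} and of $(B_n)$ for all $n$]
Let $G=\GL(n)$, and assume $(B_m)$ for $m<n$. If $n\ge2$, every proper Levi subgroup has $\sum n_i^2\le(n-1)^2+1$. So Proposition~\ref{prop:GL} follows from Proposition~\ref{prop:geom}(i), Lemma~\ref{lem:levi} and \eqref{eq:BS}. For $n=1$ the same formula holds without an error term, by Poisson summation. In both cases, for $h$ supported in a fixed compact neighborhood of $1$,
\begin{equation}\label{eq:apriori}
\tr R_\disc(h\cdot\One_{\cpt_f})\ll\tnu_n\|h\|_{C^k}.
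\end{equation}

For large $j$, the Dirac distribution at $1$ can be written as $\DDD^j\varphi_1+\varphi_2$, where $\varphi_1$ and $\varphi_2$ are $C^k$ functions supported near $1$ \cite[\S4]{Ar78}. Apply \eqref{eq:apriori} to $\varphi*\varphi^*$ for smooth approximations $\varphi$ of $\varphi_i$. By Fatou's lemma, the squared Hilbert--Schmidt norm of $R_\disc(\varphi_i)$ on the $\cpt_f$-fixed vectors is $\ll\tnu_n$. The same then holds for
\[
R_\disc(\DDD)^{-j}=R_\disc(\varphi_1)+R_\disc(\DDD)^{-j}R_\disc(\varphi_2).
\]
Keeping one vector of lowest $\cpt_\infty$-type in each $\pi\in\Pi_n$, we obtain $(B_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
If all blocks of $Q$ have size at most $n-2$, then $\sum n_i^2\le n(n-2)$. So \eqref{eq:FLM} is $O(\tnu_{n-1})$ by Lemma~\ref{lem:levi} and \eqref{eq:room}.

There remains the class of $P$. For any $n\ge2$, its term with $w=1$ is
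\begin{equation}\label{eq:JP}
J_P=-\frac1{2\pi|W(M_P)|}\sum_{\pi\in\Pi_{n-1}}\int_\R\tr\big(M(iy,\pi)^{-1}M'(iy,\pi)\,I_P(\pi|\det|^{iy},f)\big)\,dy .
\end{equation}
For $n\ge3$ the group $W(M_P)$ is trivial, so there is no other term. The representation $I_P(\pi|\det|^s)$ is the restriction to $\SL_n(\A)$ of the representation of $\GL_n(\A)$ induced from $\pi|\det|^s\otimes1$. Hence $M(s,\pi)=n(s,\pi,1)R_\infty(s)$.

Put
\[
\Theta_\pi(s)=\tr I_P(\pi|\det|^s,f)=\tr(\pi_\infty|\det|^s)(h_P).
\]
This function is entire. On vertical strips it is $\ll_A(\|\pi\|+|s|)^{-A}$ for every $A$, as one sees by applying powers of $\DDD$ to $h_P|\det|^{\Re s}$.

Let $\pi$ be cuspidal. By \eqref{eq:logder},
\[
-M^{-1}M'(iy,\pi)=(n-1)\ell+2\Re\frac{L_\infty'}{L_\infty}(1+iy,\pi)+2\Re\frac{L'}L(1+iy,\pi)-R_\infty^{-1}R_\infty'(iy).
\]
By Stirling's formula and \eqref{eq:local}, the second and fourth terms contribute $O_A(\|\pi\|^{-A})$ to the integral in \eqref{eq:JP}. The third term is the value at $s=iy$ of
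\[
\frac{L'}L(1+s,\pi)+\frac{L'}L(1-s,\tilde\pi).
\]
Since $n-1\ge2$, the functions $L(s,\pi)$ and $L(s,\tilde\pi)$ have neither zeros nor poles in $\Re s\ge1$. Their logarithmic derivatives grow at most polynomially there, by the standard zero-free region \cite[Chapter 5]{IK04}. We move the contour to $\Re s=2$ for the first summand and to $\Re s=-2$ for the second. On these lines the summands are bounded independently of $F$ and $\pi$. So the third term also contributes $O_A(\|\pi\|^{-A})$. By $(B_{n-1})$, all these errors add up to $O(\tnu_{n-1})$.

The residual $\pi\in\Pi_{n-1}$ are parametrized by cuspidal elements of $\Pi_b$ with $b\le(n-1)/2$ \cite{MW89}. By Lemma~\ref{lem:winding}, \eqref{eq:local} and $(B_b)$, they contribute $O(\ell\sum_b\tnu_b)=O(\tnu_{n-1})$ to $J_P$. They contribute no more than this to the sum in the next formula. Thus
\[
J_P=\frac{(n-1)\ell}{2\pi}\sum_{\pi\in\Pi_{n-1}}\int_\R\Theta_\pi(iy)\,dy+O(\tnu_{n-1}).
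\]
Let $h_P^1$ be the restriction of $h_P$ to $\GL_{n-1}(F_\infty)^1$. By Fourier inversion and Proposition~\ref{prop:GL} for $\GL(n-1)$,
\[
\frac1{2\pi}\sum_\pi\int_\R\Theta_\pi(iy)\,dy=\sum_\pi\tr\pi_\infty(h_P^1)=\tnu_{n-1}A_F(h)+O\big(D^{((n-2)^2+1)/2}\ell^C\big).
\]
Since $(n-2)^2+1\le(n-1)^2-2$, the last error is $O(\tnu_{n-1}/\ell)$ by \eqref{eq:BS}. This proves the proposition, and with it Theorem~\ref{thm:n}.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:SL2}

Let $G=\SL(2)$. The explicit form of the trace formula \cite[\S5]{LL79} (cf.\ \cite{GJ79}) reads
\begin{equation}\label{eq:TF2}
\nu_2\,\EEE_F(h)=J_{\mathrm{ell}}+J_{\mathrm{split}}+J_{\mathrm{unip}}-J_P-\tfrac14\tr\big(M(w)I_P(0,f)\big),
\end{equation}
where $w$ is the non-trivial Weyl element and $J_P$ is given by \eqref{eq:JP}.

\subsection{The upper bound}
We write out the terms for our measures and estimate them.

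The operator $M(w)$ maps the component of $\chi\in\Pi_1$ to that of $\chi^{-1}$. So only $\chi\in\XXX_F$ contribute to the last term of \eqref{eq:TF2}, which is therefore $O(|\XXX_F|)$. By $(B_1)$ we have $|\XXX_F|\ll\tnu_1$. By Lemma~\ref{lem:winding}, \eqref{eq:local} and $(B_1)$ we have $J_P\ll\ell\,\tnu_1$.

The term $J_{\mathrm{split}}$ is a constant times the sum of the integrals \eqref{eq:split}, with $n=2$ and $\tau=0$, over $a\in\OOO^\times\smallsetminus\{\pm1\}$. As in \S\ref{sec:min}, it is $O(\tnu_1)$.

The term $J_{\mathrm{ell}}$ is a sum of terms $J_p$ over boundedly many irreducible polynomials $p$ of degree two. Let $E=F[X]/(p)$, let $\chi_E$ be the quadratic character of $E/F$, and let $\sigma$ be as in \S\ref{sec:aux}. Then
\begin{equation}\label{eq:ell}
J_p=L(1,\chi_E)\Big(\frac{D_E}D\Big)^{1/2}\int_{\A_E^\times\bs\GL_2(\A)}f(x^{-1}\sigma x)\big(1+\chi_E(\det x)\big)\,dx .
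\end{equation}
To see this, sum $f(x^{-1}\gamma x)$ over the $\GL_2(F)$-class of $\sigma$, integrate over the fibers of $\det:\GL_2(F)\bs\GL_2(\A)^1\to F^\times\bs\A^1$, and expand the result in characters. Only characters trivial on the norms from $E$ occur. The factor in front is the quotient of the volumes of $E^\times\bs\A_E^1$ and $F^\times\bs\A^1$. By Lemma~\ref{lem:descent} and \eqref{eq:convexity}, $J_{\mathrm{ell}}\ll D^{1/2}\ell^d$.

Finally, put $Z(s,\chi)=\int_{F_\infty^\times}\phi_h(y)\chi_\infty(y)|y|^s\,d^\times y$ and $\phi=\phi_h\cdot\One_{\widehat\OOO}$. The term $J_{\mathrm{unip}}$ is the constant Laurent coefficient at $s=1$ of
\begin{equation}\label{eq:unip}
2D^{1/2}\int_{F^\times\bs\A^\times}\sum_{\xi\in F^\times}\phi(a^2\xi)|a|^{2s}\,d^\times a=D^{1/2}\sum_{\chi\in\XXX_F}L(s,\chi)Z(s,\chi).
\end{equation}
The equality is Fourier inversion on $F^\times(\A^\times)^2\bs\A^\times$. By \eqref{eq:convexity} and Cauchy's estimate, the character $\chi=1$ contributes $O(D^{1/2}\ell^{d+1})$. Every other $\chi$ contributes $D^{1/2}L(1,\chi)U_\chi(h)$.

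Since $\nu_2=D^{3/2}\zeta_F(2)$ and $\tnu_1\ll D^{1/2}\ell^d$, these estimates prove part (i).

\subsection{The lower bound for large $2$-torsion}
Fix a bi-$\cpt_\infty$-invariant function $h\ge0$ with $h(1)>0$. The sum $\sum_{\chi\in\XXX_F}\chi(y)$ is non-negative. It equals $|\XXX_F|$ if $y_f\in\widehat\OOO^\times$ and $y_\infty$ lies in the identity component of $F_\infty^\times$. For $1<s\le2$ it follows that
\[
\sum_{\chi\in\XXX_F}L(s,\chi)Z(s,\chi)=\int_{\A^\times}\phi(y)|y|^s\sum_{\chi\in\XXX_F}\chi(y)\,d^\times y\gg|\XXX_F| .
\]
Take $s=1+\ell^{-d-2}$. By \eqref{eq:convexity}, the term with $\chi=1$ is $O(\ell^{2d+2})$, and each other term differs from its value at $s=1$ by $O(1/\ell)$. So if $D$ is large and $|\XXX_F|\ge\ell^{2d+3}$, part (i) gives $\EEE_F(h)\gg|\XXX_F|/D$.

\subsection{The lower bound for small $2$-torsion}
Now assume that $|\XXX_F|<\ell^{2d+3}$. It suffices to find a function $h$, from a finite set independent of $F$, with $|\EEE_F(h)|\gg_\eps D^{-1-\eps}$. We will choose $h$ so that, up to $O(|\XXX_F|)$, only non-negative elliptic terms survive in \eqref{eq:TF2}.

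Fix $d!$ distinct real quadratic fields, and in each of them a unit $\lambda>1$ of norm $1$. The normal closure of $F$ has fewer than $d!$ quadratic subfields. So we may fix one $\lambda$ and consider only those $F$ whose normal closure does not contain $\lambda^2$. Let $p_0$ be the minimal polynomial of $\lambda$, and $\sigma_0\in\SL_2(\Z)$ its companion matrix.

Fix an infinite place $v_0$. For $a\in F_{v_0}^\times$ put $q(a)=a\bar a+(a\bar a)^{-1}$, and let $q_0=q(\lambda)$. Our assumption on $F$ implies
\begin{equation}\label{eq:avoid}
q(a)\ne q_0\qquad\text{for all }a\in F^\times .
\end{equation}
We take $h=\bigotimes_vh_v$. For $v\ne v_0$, let $h_v\ge0$ be a fixed bi-$\cpt_v$-invariant function with $h_v(\sigma_0)>0$. At $v_0$ put $h_{v_0}(x)=\kappa(\tr x\,{}^t\bar x)$ with $\kappa\in C_c^\infty([2,\infty))$, and let
\[
g(q)=\int_{F_{v_0}}\kappa(q+y\bar y)\,dy .
\]
The constant term of $h_{v_0}$ at $a$ is a positive multiple of $g(q(a))$. So is its orbital integral at a regular element with eigenvalues $a^{\pm1}\in F_{v_0}$. Every smooth $g$ supported near $q_0$ occurs. Indeed, by Abel inversion, $\kappa(q)$ is a constant multiple of $g'(q)$ if $v_0$ is complex, and of $\int_\R g'(q+y^2)\,dy$ if $v_0$ is real. For such $g$ the support of $h$ stays in a fixed compact set.

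We first rewrite $J_P$. Since $h$ is spherical, $R_\infty$ does not contribute, and
\[
J_P=\frac1{4\pi}\sum_{\chi\in\Pi_1}\int_\R\Big(\ell+2\Re\frac{L'_\infty}{L_\infty}(1+iy,\chi)+2\Re\frac{L'}L(1+iy,\chi)\Big)\Theta_\chi(iy)\,dy .
\]
We shift the contours for the last term as in the proof of Proposition~\ref{prop:spec} and expand it in its Dirichlet series. The pole of $\zeta_F$ contributes $O(1)$. By Gauss's formula for $\Gamma'/\Gamma$, the gamma factor at $v$ replaces $h_P$ by a function $h_P^v$. This is the convolution of $h_P$, in the variable $\log|a|_v$, with a fixed distribution which is smooth away from $0$ and decays exponentially. Poisson summation on $F^\times\bs\A^\times$ now gives
\[
J_P=\frac{\tnu_1}2\Big(\sum_{a\in\OOO^\times}\Big(\ell\,h_P(a)+\sum_{v\mid\infty}h_P^v(a)\Big)-2\sum_{\mathfrak p,\,j\ge1}\frac{\log N\mathfrak p}{N\mathfrak p^{\,j}}\sum_{a\OOO=\mathfrak p^j}h_P(a)\Big)+O(1).
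\]
The $a$ that occur are algebraic integers with bounded conjugates. For $h_P^v$ this follows from the product formula, since $a$ is a unit and $a^{\pm1}$ is bounded at all infinite places other than $v$. So these $a$ lie in a finite subset of $\R^\sig$ independent of $F$.

Up to the error $O(1)$, each of $J_{\mathrm{ell}}$, $J_{\mathrm{split}}$, $J_{\mathrm{unip}}$ and $J_P$ is thus a finite sum of products of local factors. Up to scalars, the factors at $v_0$ belong to a finite list of linear forms in $g$ which is independent of $F$. They are of three kinds.
\begin{enumerate}[label=(\alph*)]
\item The values $g(q(a))$, where either $a\in F^\times$, or $a\in F_{v_0}$ is a root of one of the polynomials $p$.
\item Integrals $\int_{q(a)}^\infty\kappa(q)\omega(q)\,dq$, where $a\in F^\times$ and $\omega$ is locally integrable on $[q(a),\infty)$ and smooth on $(q(a),\infty)$. These are the factors with a logarithmic weight in $J_{\mathrm{split}}$ and $J_{\mathrm{unip}}$. With $a=1$ they include the orbital integrals for those $p$ which do not split at $v_0$.
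\item The factors at $v_0$ of $h_P^{v_0}(a)$, with $a\in\OOO^\times$.
\end{enumerate}
Extend $\omega$ by zero. By Abel inversion, the distribution in $g$ defined by (b) is a multiple of the derivative of $\omega$, or of the derivative of its convolution with $q_+^{-1/2}$. So it is smooth away from $q(a)$. The same holds for (c) on $(2,\infty)$. By \eqref{eq:avoid}, on a small interval around $q_0$ every form in the list is given by a smooth density, except the evaluation at $q_0$. That evaluation is not a linear combination of smooth densities. Hence there is a function $g$ supported in this interval which has $g(q_0)=1$ and is annihilated by all other forms in the list. This fixes $h$ independently of $F$.

For this $h$, formula \eqref{eq:TF2} becomes
\[
\nu_2\,\EEE_F(h)=\sum_pJ_p+O(|\XXX_F|),
\]
where $p$ runs over the irreducible polynomials with a root $a\in F_{v_0}$ such that $q(a)=q_0$. For these $p$ the character $\chi_E$ is trivial at $v_0$, and the orbital integral at $v_0$ is positive. At all other places the test function is non-negative. So $J_p\ge0$ by \eqref{eq:ell}.

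The polynomial $p_0$ occurs in the sum. For it, restrict the integral in \eqref{eq:ell} to a fixed neighborhood of $1$ at the infinite places $v\ne v_0$, and to the image of $\GL_2(\widehat\OOO)$ at the finite places. This image has volume at least $1$, and the mean value of $1+\chi_E\circ\det$ on $\GL_2(\widehat\OOO)$ is at least $1$. So the integral is $\gg1$. By the Brauer--Siegel theorem for $E$ and \eqref{eq:convexity},
\[
J_{p_0}\gg\frac{\rho_E}{\rho_F}\,D^{1/2}\gg_\eps D^{1/2-\eps}.
\]
Since $|\XXX_F|<\ell^{2d+3}$, it follows that $|\EEE_F(h)|\gg_\eps D^{-1-\eps}$ for large $D$. This proves part (ii).\qed

\begin{thebibliography}{DGW78}

\bibitem[ABB17]{ABB17} M.~Ab\'ert, N.~Bergeron, I.~Biringer, T.~Gelander, N.~Nikolov, J.~Raimbault and I.~Samet, \emph{On the growth of $L^2$-invariants for sequences of lattices in Lie groups}, Ann. of Math. \textbf{185} (2017).

\bibitem[Ar78]{Ar78} J.~Arthur, \emph{A trace formula for reductive groups I: terms associated to classes in $G(\Q)$}, Duke Math. J. \textbf{45} (1978).

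\bibitem[Ar81]{Ar81} J.~Arthur, \emph{The trace formula in invariant form}, Ann. of Math. \textbf{114} (1981).

\bibitem[BST20]{BST20} M.~Bhargava, A.~Shankar, T.~Taniguchi, F.~Thorne, J.~Tsimerman and Y.~Zhao, \emph{Bounds on $2$-torsion in class groups of number fields and integral points on elliptic curves}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[Br47]{Br47} R.~Brauer, \emph{On the zeta-functions of algebraic number fields}, Amer. J. Math. \textbf{69} (1947).

\bibitem[Ch16]{Ch16} P.-H.~Chaudouard, \emph{Sur une variante des troncatures d'Arthur}, arXiv:1612.04411.

\bibitem[DGW78]{DGW78} D.~DeGeorge and N.~Wallach, \emph{Limit formulas for multiplicities in $L^2(\Gamma\bs G)$}, Ann. of Math. \textbf{107} (1978).

\bibitem[De86]{De86} P.~Delorme, \emph{Formules limites et formules asymptotiques pour les multiplicit\'es dans $L^2(G/\Gamma)$}, Duke Math. J. \textbf{53} (1986).

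\bibitem[FL18]{FL18} T.~Finis and E.~Lapid, \emph{An approximation principle for congruence subgroups II: application to the limit multiplicity problem}, Math. Z. \textbf{289} (2018).

\bibitem[FLM11]{FLM11} T.~Finis, E.~Lapid and W.~M\"uller, \emph{On the spectral side of Arthur's trace formula --- absolute convergence}, Ann. of Math. \textbf{174} (2011).

\bibitem[FLM15]{FLM15} T.~Finis, E.~Lapid and W.~M\"uller, \emph{Limit multiplicities for principal congruence subgroups of $\GL(n)$ and $\SL(n)$}, J. Inst. Math. Jussieu \textbf{14} (2015).

\bibitem[Fr21]{Fr21} M.~Fraczyk, \emph{Strong limit multiplicity for arithmetic hyperbolic surfaces and $3$-manifolds}, Invent. Math. \textbf{224} (2021).

\bibitem[FHR26]{FHR26} M.~Fraczyk, S.~Hurtado and J.~Raimbault, \emph{Benjamini--Schramm convergence of arithmetic locally symmetric spaces}, arXiv:2602.01784.

\bibitem[GJ79]{GJ79} S.~Gelbart and H.~Jacquet, \emph{Forms of $\GL(2)$ from the analytic point of view}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, 1979.

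\bibitem[Gr84]{Gr84} D.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984).

\bibitem[IK04]{IK04} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[LL79]{LL79} J.-P.~Labesse and R.~Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979).

\bibitem[Ma19]{Ma19} J.~Matz, \emph{Limit multiplicities for $\SL_2(\OOO_F)$ in $\SL_2(\R^{r_1}\oplus\C^{r_2})$}, Groups Geom. Dyn. \textbf{13} (2019); arXiv:1702.06170.

\bibitem[MW89]{MW89} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[Mu07]{Mu07} W.~M\"uller, \emph{Weyl's law for the cuspidal spectrum of $\SL_n$}, Ann. of Math. \textbf{165} (2007).

\bibitem[MS04]{MS04} W.~M\"uller and B.~Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, with an appendix by E.~Lapid, Geom. Funct. Anal. \textbf{14} (2004).

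\bibitem[Ra17]{Ra17} J.~Raimbault, \emph{On the convergence of arithmetic orbifolds}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[Sc16]{Sc16} O.~Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. \textbf{183} (2016).

\bibitem[Vo81]{Vo81} D.~Vogan, \emph{Representations of real reductive Lie groups}, Birkh\"auser, 1981.

\bibitem[We82]{We82} A.~Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.

\bibitem[Yu23]{Yu23} H.~Yu, \emph{Comptage des syst\`emes locaux $\ell$-adiques sur une courbe}, Ann. of Math. \textbf{197} (2023); arXiv:1807.04659.

\end{thebibliography}

\end{document}
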